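\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\test}{\mathscr{D}_{\bA}}
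\newcommand{\Dmin}{\cD_{\bA}^{(\min)}}
\newcommand{\Dmax}{\cD_{\bA}^{(\max)}}
\newcommand{\De}{\cD_{\bA}^{(\underline{e})}}

\begin{document}

\title[Dirac operators with magnetic links]{A short proof of self-adjointness
for Dirac operators with magnetic links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Portmann, Sok and Solovej showed that the Dirac operator on $\Sp^3$ with
magnetic flux along a link becomes self-adjoint when one spin component is
required to be regular at the link. We give a short proof of this theorem, for
all links, fluxes and choices of spin, by duality with the scalar magnetic
Laplacian. It needs no model operator, special functions or boundary values at
the link. We also obtain a direct proof that the spectrum is discrete.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A magnetic link is a magnetic field whose flux is concentrated on finitely many
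disjoint closed curves. For non-integer fluxes, the Dirac operator on the
complement of the curves has many self-adjoint extensions. Portmann, Sok and
Solovej \cite{PSS} introduced the realizations in which, at each curve, only the
spin component along the field, or only the one opposite to it, may be
singular. Their main theorem says that these realizations are self-adjoint. We
reprove it here by an elementary argument.

\subsection{Overview}

The proof in \cite{PSS} starts from a model operator on
$(\R/\ell\Z)\times\R^2$, whose deficiency spaces are computed in terms of Bessel
functions. The operator of a knot is then written in tubular coordinates, the
error terms are estimated, and its boundary form is matched with that of the
model. A further construction reduces links to knots. The theorem underlies the
work on spectral flow and zero modes in \cite{PSS2,PSS3,SS}. We know of no other
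proof of it.

Separation of variables is also the usual tool for Aharonov--Bohm solenoids in
the plane, see e.g.\ \cite{Persson}. For holonomy $-1$ around a submanifold of
codimension two, Bera and Walpuski \cite{BW} describe all closed extensions by
constructing a residue map. They mention work in progress by Ammann and
Gro{\ss}e on flat Hermitian line bundles, which we have not seen. On manifolds
with boundary, self-adjoint local boundary conditions are classified in
\cite{GUV}, using the trace theory of the maximal domain.

Closest in spirit to our argument are the papers of Schmidt \cite{Schmidt} and
Holzmann \cite{Holzmann} on zigzag boundary conditions. There, too, half of the
spinor lies in $H^1_0$ and the other half is free. Up to a mass term their
operator has the form
$\left(\begin{smallmatrix}0&Q\\Q^*&0\end{smallmatrix}\right)$ with $Q$ closed,
so it is self-adjoint for abstract reasons. This reasoning does not apply to a
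link, because the diagonal entries contain the derivative along the curve, which
is unbounded.

\subsection{Main results}

Theorem~\ref{thm:sa} contains the self-adjointness theorems for knots and links
of \cite[Sections~3.1 and~3.3]{PSS}. It also bounds the regular component of a
spinor in $H^1$, with a constant that does not depend on the fluxes.

The idea is as follows. Let $\xi$ be a smooth spinor which, near the link, spans
the spin direction required to be regular. Let $H$ be the Friedrichs realization
of $1-\Delta$ on scalar functions with the given fluxes. We test the adjoint
against the spinors
\[
 \cD(w\xi),\qquad w\in\dom(H).
\]
They lie in the maximal domain because $\cD^2$ equals $-\Delta$ up to first order
terms. Their $\xi$-component contains just one derivative of $w$, the one along
the link, and this derivative is in $H^1$ by a difference quotient argument. So
they are admissible test spinors. Since $H$ is onto, there are enough of them to
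determine the adjoint.

This choice of test spinors is the new step. The difference quotients are
Nirenberg's \cite{Nirenberg}, and the duality argument is a form of the
transposition method \cite{LM}. The definitions, the use of the Lichnerowicz
formula and the algebraic reason for symmetry are those of \cite{PSS}. Encoding
fluxes in a flat line bundle is standard, see e.g.\ \cite{BW}. We use no result
of \cite{PSS}. Beyond basic Hilbert and Sobolev space theory, we quote only the
Lichnerowicz formula and interior elliptic regularity, both stated in
Section~\ref{sec:geom}.

As a supplement, Theorem~\ref{thm:disc} recovers the discreteness of the
spectrum, again without a model operator. The results of \cite{PSS} on
convergence of operators and on Hopf links are not treated here.

\subsubsection*{\bf Notation:}
We write $\cip{\cdot}{\cdot}$ for pointwise inner products and
$\cip{\cdot}{\cdot}_{L^2}$ for their integrals over $\Sp^3$. Both are antilinear
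in the first entry. A norm without subscript is the $L^2$-norm. The constant $C$
may change from line to line.

\section{Links, spinors and phase jumps}\label{sec:geom}

\subsubsection*{\bf Convention:}
The unit sphere $\Sp^3$ carries its round metric $g$. Throughout,
$\gamma=\bigcup_{k=1}^K\gamma_k\subset\Sp^3$ is a smooth oriented link with
components $\gamma_k$, and
\[
 M:=\Sp^3\setminus\gamma,\qquad \rho:=\dist(\,\cdot\,,\gamma).
\]

\subsection{The spinor bundle}

The spinor bundle is $\Sp^3\times\C^2$, with spin connection $\nabla$. Clifford
multiplication $\bsigma$ by real one-forms is Hermitian and satisfies
\[
 \bsigma(\omega)\bsigma(\omega')+\bsigma(\omega')\bsigma(\omega)
 =2g(\omega,\omega').
\]
It is extended linearly to complex one-forms. Let $\cD:=-i\bsigma(\nabla)$ be the
free Dirac expression, which is formally symmetric. We use two classical facts,
see \cite{LaM}. The first is the Lichnerowicz formula
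$\cD^2=\nabla^*\nabla+\frac32$. The second is interior regularity: if $\psi$ and
$\cD\psi$ are in $L^2_{\mathrm{loc}}$ on an open set, then $\psi$ is in
$H^1_{\mathrm{loc}}$ there.

For a scalar $w$ and a spinor $\xi$, one of which is smooth, the Leibniz rule
and the Lichnerowicz formula give
\begin{align}
 \cD(w\xi)&=-i\bsigma(\rd w)\xi+w\,\cD\xi,\label{eq:leib1}\\
 \cD^2(w\xi)&=(-\Delta w)\xi-2\nabla_{(\rd w)^\sharp}\xi+w\,\cD^2\xi.
 \label{eq:leib2}
\end{align}

\subsection{Spinors near the link}

Let $B_t[\gamma]:=\{\rho<t\}$. Fix $\eps>0$ so small that $B_\eps[\gamma]$ is a
tubular neighborhood, with disjoint components $B_\eps[\gamma_k]$. Extend the
unit tangent $\bT$ of $\gamma$ to $B_\eps[\gamma]$ by parallel transport along
the normal geodesics. It stays orthogonal to these geodesics, so
\begin{equation}\label{eq:Trho}
 \rd\rho(\bT)=0\quad\text{on }B_\eps[\gamma]\setminus\gamma.
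\end{equation}
Complex line bundles over a solid torus are trivial. Hence there are smooth unit
spinors $\xi_\pm$ on $B_\eps[\gamma]$ with
$\bsigma(\bT^\flat)\xi_\pm=\pm\xi_\pm$. Taking the expectation of the Clifford
relation with $\omega'=\bT^\flat$, we find
\begin{equation}\label{eq:current}
 \cip{\xi_\pm}{\bsigma(\omega)\xi_\pm}=\pm\,\omega(\bT)
 \quad\text{for every one-form }\omega.
\end{equation}

We also fix a smooth $\eta:\R\to[0,1]$ with $\eta=0$ on $(-\infty,1]$ and
$\eta=1$ on $[2,\infty)$. For $n>2/\eps$, the function $\eta_n:=\eta(n\rho)$ is
smooth and has compact support in $M$.

\subsection{The singular gauge as a flat line bundle}

Let $S_k$ be a Seifert surface for $\gamma_k$, that is, a smooth compact oriented
embedded surface with $\partial S_k=\gamma_k$. Let $\alpha_k\in\R$. The singular
gauge
\[
 \bA=\sum_{k=1}^K2\pi\alpha_k[S_k]
\]
prescribes that the value of a wave function on the upper side of $S_k$ be
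$e^{-2\pi i\alpha_k}$ times its value on the lower side. Where surfaces meet,
these factors multiply.

Every point of $M$ is the center of a ball $O\subset M$ which each $S_k$ either
misses or cuts into an upper part $O_k^+$ and a lower part. Put
$O_k^+=\emptyset$ in the first case, and
\[
 G_O:=\prod_{k=1}^K\exp\big(2\pi i\alpha_k\mathbf 1_{O_k^+}\big).
\]
A function $u$ has the prescribed jumps in $O$ exactly when $G_Ou$ has no jump.
On overlaps, $G_O/G_{O'}$ is locally constant and of modulus one. These quotients
are the transition functions of a flat Hermitian line bundle $L$ over $M$. We
regard $u\in L^2(\Sp^3)$ as the section of $L$ with local representatives $G_Ou$,
and likewise for spinors.

\emph{Wave functions are always differentiated as sections of $L$ over $M$.} For
instance, $\cD\psi=f$ means that $\cD(G_O\psi)=G_Of$ as distributions on every
$O$. Off the surfaces this is the usual derivative. As the transition functions
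are locally constant, integration by parts, the Lichnerowicz formula and interior
regularity remain valid on $M$. So do \eqref{eq:leib1} and \eqref{eq:leib2}, when
one factor is a wave function and the other is smooth in the ordinary sense.

Let $\test$ be the space of smooth sections of $L$ with compact support in $M$.
Let $\cV\subset L^2(\Sp^3)$ be its closure for the inner product
\[
 q(u,v):=\cip{\rd u}{\rd v}_{L^2}+\cip{u}{v}_{L^2},
 \qquad \norm{u}_{\cV}^2:=q(u,u).
\]
Multiplication by a function in $C^\infty(\Sp^3)$ is a bounded operator on $\cV$.

\section{Self-adjointness for a magnetic link}

\subsection{The minimal and maximal operators}

Following \cite{PSS}, consider the spinors $\psi$ which are smooth off
$\bigcup_kS_k$ with $\cD\psi$ square integrable there, which vanish near
$\gamma$, and which have the prescribed jumps, in the sense that every $G_O\psi$
extends continuously to $O$. The minimal operator $\Dmin$ is the closure of $\cD$
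on this space, and $\Dmax:=(\Dmin)^*$. We write
\[
 \norm{\psi}_{\bA}^2:=\norm{\psi}^2+\norm{\cD\psi}^2.
\]
The next proposition translates these definitions into the language of
Section~\ref{sec:geom}. Its routine proof is in the Appendix.

\begin{proposition}\label{prop:dom}
Both operators act as $\cD$, and the following holds.
\begin{enumerate}
\item $\dom(\Dmin)=\cV^2$. On this space
$\norm{\cD\psi}^2=\norm{\nabla\psi}^2+\frac32\norm{\psi}^2$, and
$\norm{\cD\psi}$ is equivalent to the norm of $\cV^2$.
\item $\dom(\Dmax)=\{\psi\in L^2(\Sp^3)^2:\cD\psi\in L^2(\Sp^3)^2\}$. If $\psi$
lies in this space and $f\in C_c^\infty(M)$, then $f\psi\in\cV^2$.
\end{enumerate}
\end{proposition}

\subsection{The extensions}

For each $k$, choose a real function $\chi_k\in C_c^\infty(B_\eps[\gamma_k])$
equal to $1$ near $\gamma_k$. Given signs
$\underline e=(e_1,\dots,e_K)\in\{+,-\}^K$, we set
\[
 \xi:=\sum_{k=1}^K\chi_k\,\xi_{-e_k}\in C^\infty(\Sp^3)^2.
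\]

\begin{theorem}\label{thm:sa}
Let $\gamma$, $\bA$ and $\underline e$ be arbitrary, and let $\De$ be the
restriction of $\Dmax$ to
\[
 \big\{\psi\in\dom(\Dmax):
 \cip{\xi_{-e_k}}{\chi_k\psi}\,\xi_{-e_k}\in\dom(\Dmin),\ 1\le k\le K\big\}.
\]
Then $\De$ does not depend on the cutoffs $\chi_k$, and it is self-adjoint.
Moreover,
\begin{equation}\label{eq:apriori}
 \norm{\cip{\xi}{\psi}}_{\cV}\le C\norm{\psi}_{\bA},\qquad\psi\in\dom(\De),
\end{equation}
where $C$ depends only on $\xi$.
\end{theorem}

For $K=1$, these are the operators $\cD_{\bA}^{(\pm)}$ of a magnetic knot.

\subsection{Proof of Theorem~\ref{thm:sa}}

\subsubsection{The scalar Laplacian}

Let $H\ge1$ be the self-adjoint operator of the closed form $q$ on $\cV$. Thus
$Hw=(1-\Delta)w$,
\[
 q(w,v)=\cip{Hw}{v}_{L^2}\quad\text{for }w\in\dom(H),\ v\in\cV,
\]
and $H$ maps $\dom(H)\subset\cV$ onto $L^2(\Sp^3)$.

\begin{lemma}[Tangential regularity]\label{lem:tan}
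Let $X$ be a smooth real vector field on $\Sp^3$ which is tangent to $\gamma$.
Then $Xw\in\cV$ for every $w\in\dom(H)$.
\end{lemma}

\begin{proof}
The flow $\Phi_t$ of $X$ preserves $\gamma$, and therefore $M$. Define
$(U_tu)(p)$ by parallel transport in $L$ of $u(\Phi_tp)$ back to $p$ along the
flow line. In local representatives, $U_tu$ is $u\circ\Phi_t$ times a constant
phase. So $U_t$ is a one-parameter group acting on $\test$, with
$\partial_tU_tu=U_tXu$, and it is uniformly bounded in $L^2$ for $|t|\le1$.

By a change of variables, $q(U_tu,U_tv)$ equals $q(u,v)$ computed in the metric
$\Phi_{-t}^*g$. This metric is $g+\mathcal O(t)$, uniformly on $\Sp^3$. Hence,
for $|t|\le1$ and $u,v\in\test$,
\begin{align}
 |q(U_tu,U_tv)-q(u,v)|&\le C|t|\,\norm{u}_{\cV}\norm{v}_{\cV},\label{eq:U1}\\
 \norm{U_tv-v}=\Big\lVert\int_0^tU_sXv\,\rd s\Big\rVert
 &\le C|t|\,\norm{v}_{\cV}.\label{eq:U2}
\end{align}
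By density, these $U_t$ are uniformly bounded on $\cV$, both estimates hold on
$\cV$, and $t^{-1}(U_tv-v)\to Xv$ in $L^2$ as $t\to0$ for every $v\in\cV$.

For $w\in\dom(H)$ and $v\in\cV$ we write
\[
 q(U_tw-w,v)=\big[q(U_tw,U_tU_{-t}v)-q(w,U_{-t}v)\big]
 +\cip{Hw}{U_{-t}v-v}_{L^2}.
\]
By \eqref{eq:U1} and \eqref{eq:U2}, the right side is at most
$C|t|(\norm{w}_{\cV}+\norm{Hw})\norm{v}_{\cV}$ in modulus. So $t^{-1}(U_tw-w)$
stays bounded in the Hilbert space $\cV$ as $t\to0$. By weak compactness, its
$L^2$-limit $Xw$ belongs to $\cV$.
\end{proof}

\subsubsection{Proof of the theorem}

\noindent\textit{The domain:}
Two choices of $\chi_k$ differ by an element of $C_c^\infty(M)$, so they give the
same domain by Proposition~\ref{prop:dom}. The $\chi_k$ have disjoint supports,
and $\cV$ is stable under multiplication by smooth functions. Therefore
\begin{equation}\label{eq:dom}
 \dom(\De)=\{\psi\in\dom(\Dmax):\cip{\xi}{\psi}\in\cV\}.
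\end{equation}
In particular $\Dmin\subset\De$, and hence $(\De)^*\subset\Dmax$.

\medskip
\noindent\textit{Symmetry:}
On $\dom(\Dmax)$ consider the form
\[
 b(\psi,\phi):=\cip{\cD\psi}{\phi}_{L^2}-\cip{\psi}{\cD\phi}_{L^2}.
\]
By the definition of $\Dmax$, it vanishes as soon as one entry is in $\cV^2$.
For $\psi,\phi\in\dom(\De)$ put
\begin{equation}\label{eq:prime}
 \psi':=\psi-\cip{\xi}{\psi}\xi,\qquad \phi':=\phi-\cip{\xi}{\phi}\xi.
\end{equation}
The subtracted terms are in $\cV^2$, so $b(\psi,\phi)=b(\psi',\phi')$. Also
$\eta_n\psi'\in\cV^2$, and thus
\begin{align*}
 0=b(\eta_n\psi',\phi')
 &=\cip{\eta_n\cD\psi'}{\phi'}_{L^2}-\cip{\eta_n\psi'}{\cD\phi'}_{L^2}\\
 &\quad+\cip{-i\bsigma(\rd\eta_n)\psi'}{\phi'}_{L^2}.
\end{align*}
Near $\gamma_k$, both $\psi'$ and $\phi'$ are multiples of $\xi_{e_k}$. For large
$n$, the last integrand is therefore identically zero by \eqref{eq:Trho} and
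\eqref{eq:current}. Letting $n\to\infty$ gives $b(\psi',\phi')=0$.

\medskip
\noindent\textit{Self-adjointness:}
Let $w\in\dom(H)$ and $\psi:=\cD(w\xi)$. We claim that $\psi\in\dom(\De)$. By
\eqref{eq:leib1} we have $\psi\in L^2(\Sp^3)^2$, and by \eqref{eq:leib2},
\begin{equation}\label{eq:R}
 \cD\psi=(Hw)\xi+Rw,\qquad
 Rw:=-2\nabla_{(\rd w)^\sharp}\xi+w(\cD^2\xi-\xi).
\end{equation}
Since $\norm{Rw}\le C\norm{w}_{\cV}$, we get $\psi\in\dom(\Dmax)$. Next,
\eqref{eq:leib1} and \eqref{eq:current} give
\[
 \cip{\xi}{\psi}=-iXw+\cip{\xi}{\cD\xi}\,w,
 \qquad X:=-\sum_{k=1}^Ke_k\chi_k^2\,\bT.
\]
This lies in $\cV$ by Lemma~\ref{lem:tan}, which proves the claim.

Now let $\phi\in\dom((\De)^*)$. Then $\phi\in\dom(\Dmax)$ and
$\cip{\phi}{\cD\psi}_{L^2}=\cip{\cD\phi}{\psi}_{L^2}$. By \eqref{eq:R}, this says
\[
 \big\langle\cip{\xi}{\phi},Hw\big\rangle_{L^2}
 =\cip{\cD\phi}{\cD(w\xi)}_{L^2}-\cip{\phi}{Rw}_{L^2},\qquad w\in\dom(H).
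\]
The right side involves only $w$ and $\rd w$. It defines a linear functional of
$w\in\cV$ of norm at most $C\norm{\phi}_{\bA}$, with $C$ depending only on $\xi$.
By the Riesz theorem it equals $q(u,w)$ for some $u\in\cV$ with
$\norm{u}_{\cV}\le C\norm{\phi}_{\bA}$. Consequently
\[
 \big\langle\cip{\xi}{\phi}-u,Hw\big\rangle_{L^2}=0
 \quad\text{for all }w\in\dom(H).
\]
As $H$ is onto, $\cip{\xi}{\phi}=u\in\cV$. By \eqref{eq:dom},
$\phi\in\dom(\De)$. So $\De$ is self-adjoint, and the bound on $u$ is
\eqref{eq:apriori}.\qed

\begin{rem}
The same proof works for a link in $\R^3$, since $\xi$ and $X$ have compact
support. There the term $\frac32$ is absent, so it is the graph norm that is
equivalent to the norm of $\cV^2$. To see that $\eta_n\psi'\in\cV^2$, multiply it
by $1-\eta(|x|/N)$ and let $N\to\infty$.
\end{rem}

\section{Compactness of the resolvent}

Theorem~\ref{thm:sa} controls the regular component of a spinor. To recover the
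following result of \cite[Section~4.2]{PSS}, it remains to show that the other
component cannot concentrate on the link.

\begin{theorem}\label{thm:disc}
The embedding of $(\dom(\De),\norm{\cdot}_{\bA})$ into $L^2(\Sp^3)^2$ is compact.
Hence $\De$ has discrete spectrum and is Fredholm.
\end{theorem}

\subsection{A Hardy inequality}

Choose an orthonormal frame of the normal bundle of $\gamma$. The exponential map
then gives smooth coordinates $(s,x,y)$ on each $B_\eps[\gamma_k]$, where $s$ is
arclength on $\gamma_k$ and $x+iy=\rho e^{i\theta}$. We need the following
version of the inequality of Laptev and Weidl \cite{LW}, proved in the Appendix.

\begin{lemma}\label{lem:hardy}
If no $\alpha_k$ is an integer, there is $c\in(0,1]$ such that
$c\norm{\psi/\rho}\le\norm{\cD\psi}$ for all $\psi\in\cV^2$.
\end{lemma}

We apply it after multiplying the singular component by $x\pm iy$, a device
familiar from \cite{AC}, and by a weight in the manner of Agmon \cite{Agmon}.

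\subsection{Proof of Theorem~\ref{thm:disc}}

\noindent\textit{Integer fluxes:}
Suppose $\alpha_k\in\Z$. Then $S_k$ does not contribute to $G_O$, so $L$ extends
across $\gamma_k$. The cutoffs
$f_n:=\eta(3+n^{-1}\log\dist(\cdot,\gamma_k))$ vanish near $\gamma_k$, tend to
$1$ off $\gamma_k$, and satisfy $\norm{\rd f_n}^2\le C/n$. So deleting $\gamma_k$
from the link does not change $\cV$, $\Dmin$ or $\Dmax$. By
Proposition~\ref{prop:dom}(2) for the smaller link, the $k$-th condition in
Theorem~\ref{thm:sa} holds automatically. Thus $\De$ does not change either.

We delete all such components. If none is left, the domain is $H^1(\Sp^3)^2$ and
Rellich's theorem applies. Otherwise Lemma~\ref{lem:hardy} is available.

\medskip
\noindent\textit{Close to the link:}
With $\beta:=c/2$, we claim that
\begin{equation}\label{eq:weight}
 \norm{\rho^{-\beta}\psi}\le C\norm{\psi}_{\bA},\qquad\psi\in\dom(\De).
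\end{equation}
Define $\psi'$ by \eqref{eq:prime}. By \eqref{eq:apriori} and
Lemma~\ref{lem:hardy}, both $\norm{(\psi-\psi')/\rho}$ and $\norm{\psi'}_{\bA}$
are at most $C\norm{\psi}_{\bA}$. So it suffices to estimate $\rho^{-\beta}\psi'$
in a fixed neighborhood of $\gamma$.

Along $\gamma_k$ the one-forms $\rd x,\rd y,\bT^\flat$ are orthonormal. There,
$\bsigma(\rd x\pm i\,\rd y)$ are the raising and lowering operators of
$\bsigma(\bT^\flat)$, so one of them annihilates $\xi_{e_k}$. Using that sign on
$B_\eps[\gamma_k]$, we define
\[
 z:=(1-\eta_m)(x\pm iy)\in C^\infty(\Sp^3),
\]
where $m$ is fixed so large that $\sum_k\chi_k=1$ on $\supp z$. The smooth spinor
$\bsigma(\rd z)\xi_{e_k}$ vanishes on $\gamma_k$, so it is $\mathcal O(\rho)$. By
\eqref{eq:leib1}, the spinor $\zeta:=z\psi'$ satisfies
\begin{equation}\label{eq:zeta}
 |\zeta|\le\rho|\psi'|,\qquad
 |\cD\zeta|\le C\rho\,\big(|\psi'|+|\cD\psi'|\big).
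\end{equation}

For $\tau>0$ let $W:=(\rho+\tau)^{-\beta}$. Then $|\rd W|\le\beta W/\rho$, and
$\rho W$ is bounded uniformly in $\tau$. Lemma~\ref{lem:hardy}, applied to
$\eta_nW\zeta\in\cV^2$, gives
\[
 c\norm{\eta_nW\zeta/\rho}
 \le\norm{W\cD\zeta}+\beta\norm{\eta_nW\zeta/\rho}
 +\big\lVert|\rd\eta_n|W\zeta\big\rVert.
\]
By \eqref{eq:zeta}, the first term on the right is at most $C\norm{\psi}_{\bA}$,
uniformly in $\tau$. The second is absorbed on the left. The third is at most
$C\tau^{-\beta}\norm{\mathbf 1_{\{\rho\le2/n\}}\psi'}$, which tends to zero as
$n\to\infty$. Letting first $n\to\infty$ and then $\tau\to0$, we obtain
$\norm{\rho^{-1-\beta}\zeta}\le C\norm{\psi}_{\bA}$. Since $|\zeta|=\rho|\psi'|$
on $B_{1/m}[\gamma]$, this proves \eqref{eq:weight}.

\medskip
\noindent\textit{Conclusion:}
For fixed $n$, the map $\psi\mapsto\eta_n\psi$ is bounded from $\dom(\De)$ to
$\cV^2$, and its values are supported in a fixed compact subset of $M$. By
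Rellich's theorem in finitely many balls $O$, it is compact as a map into
$L^2(\Sp^3)^2$. By \eqref{eq:weight},
\[
 \norm{\psi-\eta_n\psi}\le Cn^{-\beta}\norm{\psi}_{\bA}.
\]
So the embedding is a norm limit of compact maps. It is therefore compact, and so
is $(\De+i)^{-1}$.\qed

\appendix
\section{}

\subsection{Proof of Proposition~\ref{prop:dom}}

Let $\cD_0$ be the closure of $\cD$ on $\test^2$. On $\test^2$, the Lichnerowicz
formula gives $\norm{\cD\psi}^2=\norm{\nabla\psi}^2+\frac32\norm{\psi}^2$. The
connection $\nabla$ differs from the componentwise derivative by a bounded term.
Hence (1) holds for $\cD_0$.

By the definition of distributional derivatives, $\cD_0^*$ acts as $\cD$ on
$\{\psi\in L^2:\cD\psi\in L^2\}$. By interior regularity, such a $\psi$ is an
$H^1_{\mathrm{loc}}$-section over $M$. For $f\in C_c^\infty(M)$, a partition of
unity and mollification in the balls $O$ then show that $f\psi\in\cV^2$. Hence
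(2) holds for $\cD_0^*$.

It remains to check that $\Dmin=\cD_0$. The space used to define $\Dmin$ contains
$\test^2$. Conversely, let $\psi$ belong to that space. If a continuous spinor
$\phi$ solves $\cD\phi=h\in L^2$ off a smooth surface, then it solves this
equation across the surface as well. Indeed, integrate by parts up to two
parallel surfaces, one on each side; by continuity the boundary terms cancel in
the limit. We apply this to $G_O\psi$ and remove the surfaces one at a time,
working in $O\setminus\bigcup_{j>k}S_j$ to remove $S_k$. This gives
$\psi\in\dom(\cD_0^*)$. As $\psi$ has compact support in $M$, it lies in
$\cV^2=\dom(\cD_0)$.\qed

\subsection{Proof of Lemma~\ref{lem:hardy}}

Let $u\in\test$, and consider a circle in $B_{\eps/2}[\gamma_k]$ on which $s$ and
$\rho$ are constant. It links $\gamma_k$ once and links no other component, so
the holonomy of $L$ around it is $e^{\pm2\pi i\alpha_k}$. In a parallel frame,
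the restriction of $u$ to the circle is a smooth function $f(\theta)$ with
\[
 f(\theta+2\pi)=e^{\pm2\pi i\alpha_k}f(\theta),\qquad
 |f'|\le\sin(\rho)|\rd u|\le\rho|\rd u|.
\]
Expanding $f$ in the functions $e^{i(j\pm\alpha_k)\theta}$, $j\in\Z$, we find
\[
 \dist(\alpha_k,\Z)^2\int_0^{2\pi}\frac{|u|^2}{\rho^2}\,\rd\theta
 \le\int_0^{2\pi}|\rd u|^2\,\rd\theta.
\]
On $B_{\eps/2}[\gamma]$ the volume element is comparable to
$\rho\,\rd s\,\rd\rho\,\rd\theta$, and outside this set $1/\rho$ is bounded.
Therefore $\norm{u/\rho}\le C\norm{u}_{\cV}$. This extends to $\cV$ by Fatou's
lemma, and Proposition~\ref{prop:dom}(1) completes the proof.\qed

\end{document}
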